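\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ld}{L^\dagger}

\title[Non-uniqueness for the ZK equation]{Failure of local unique continuation for the Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35B60, 35A02}
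\keywords{Dispersive equations; unique continuation; Runge approximation}

\begin{document}

\begin{abstract}
We prove that local unique continuation fails for the Zakharov--Kuznetsov equation in every dimension $n\ge2$. Arbitrarily close to any Schwartz solution there is one that is not determined by its values on any bounded region of space: uncountably many other Schwartz solutions coincide with it there during the whole time interval. This cannot happen for the Korteweg--de Vries equation, nor for the linear Zakharov--Kuznetsov equation.
\end{abstract}

\maketitle

\section{Introduction}

We consider real solutions of the Zakharov--Kuznetsov (ZK) equation
\begin{equation}\label{ZK}
\partial_tu+\partial_x\Delta u+u\partial_xu=0,\qquad z=(x,y)\in\R\times\R^{n-1},\quad t\in I:=[0,T],
\end{equation}
in dimension $n\ge2$. For $n=1$ it is the Korteweg--de Vries (KdV) equation. The model goes back to \cite{ZK}, where it describes ion-acoustic waves in a magnetized plasma, and it was justified in \cite{LLS}. Schwartz data give global solutions if $n=2$ \cite{F} or $n=3$ \cite{MP}.

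\medskip
Linares and Ponce \cite{LP} distinguish two kinds of unique continuation for dispersive equations. In the first, the difference of two solutions is assumed to decay fast at two times. For KdV this was treated by Escauriaza, Kenig, Ponce and Vega \cite{EKPV}. For ZK it has been the subject of a series of papers \cite{P,BIM1,BIM2,BJM,Cos}, and Cossetti, Fanelli and Linares identified the natural decay.

\begin{theorem}[\cite{CFL}]\label{thm:CFL}
Let $n=2$ and $T=1$. There is a constant $a_0$ with the following property. Let $u_1,u_2$ solve \eqref{ZK} in $C(I;H^4\cap L^2((1+\abs x)^{8/3+\varepsilon}dz))\cap C^1(I;L^2)$, for some $\varepsilon>0$. If $u_1-u_2$ belongs to $L^2(e^{a\abs x^{3/2}}dz)$ at $t=0$ and at $t=1$ for some $a>a_0$, then $u_1\equiv u_2$.
\end{theorem}

The second kind is local, and it is the subject of this paper:
\begin{quote}
\emph{If two solutions agree on a nonempty open subset of space-time, must they agree everywhere?}
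\end{quote}
The answer is yes for KdV, by Saut and Scheurer \cite{SS}. It is also yes for the Benjamin--Ono and intermediate long wave equations \cite{KPV}, and for a large class of nonlocal models \cite{KPPV}. To our knowledge the question had not been decided for \eqref{ZK}.

\begin{remark}
The question concerns solutions of finite energy, since every function of $y$ alone solves \eqref{ZK}. For such solutions the linear equation suggests a positive answer; see Theorem~\ref{thm:linear}(i) below. The known counterexamples do not apply. Alinhac and Baouendi \cite{AB} choose a potential after constructing the solution, whereas the equation for $u_1-u_2$ has a coefficient that is itself made of solutions of \eqref{ZK}. M\'etivier's nonlinear counterexamples \cite{Me} concern equations designed for the purpose. In the positive direction, the nonlinear results of Laurent and Loyola \cite{LL} rely on a region of observation that meets every ray, which a bounded subset of $\R^n$ does not.
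\end{remark}

We show that the answer is no, even for small solutions in the Schwartz class $\cS=\cS(\R^n)$. We write $u_p$ for the solution of \eqref{ZK} with $u_p(0)=p$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $T>0$, and let $u_*\in C(I;\cS)$ solve \eqref{ZK}; for instance $u_*=0$. Every neighbourhood of $u_*(0)$ in $\cS$ contains a datum $q$ whose solution $u_q\in C^\infty(I;\cS)$ has the following property.

For every bounded set $B\subset\R^n$ and every neighbourhood $V$ of $q$ in $\cS$, there is a continuum of distinct data $p\in V$ such that $u_p\in C^\infty(I;\cS)$ and
\[
u_p=u_q\qquad\text{on } I\times B .
\]
\end{theorem}

\begin{remark}
The same $q$ serves for all $B$, and for $n=2,3$ the data $q$ with this property are dense in $\cS$. The solutions lie in the class of Theorem~\ref{thm:CFL}, so the global information required there cannot be replaced by exact information on a bounded region. The theorem does not allow $u_q$ to be prescribed exactly. In particular, we do not decide whether a nonzero solution of finite energy can \emph{vanish} on an open set.
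\end{remark}

The effect is due to the nonlinear term, as the following linear statement shows. Its first part is a classical consequence of Holmgren's theorem.

\begin{theorem}\label{thm:linear}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $v\in C(I;L^2)$ solves $\partial_tv+\partial_x\Delta v=0$ and vanishes on a nonempty open subset of $(0,T)\times\R^n$, then $v\equiv0$.
\item[(ii)] For every bounded $B\subset\R^n$ there are real $a,v\in C^\infty(I;\cS)$, with $a$ arbitrarily small in any given norm $L^\infty(I;H^M)$, such that $\partial_tv+\partial_x\Delta v+\partial_x(av)=0$, $v=0$ on $I\times B$, and $v\not\equiv0$.
\end{enumerate}
\end{theorem}

Here is the idea. Suppose that two solutions are close on $I\times K$, where $K$ is a suitable polytope. We would like to change one initial datum so as to bring them much closer on a slightly smaller polytope. For the free linear flow, such a Runge approximation costs exponentially much in the frequency, and it cannot be iterated. We add to the datum a lacunary sum of very weak wave trains, and prove that they make the cost polynomial.

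By duality, this amounts to a lower bound. A solution $\phi$ of the adjoint linearized equation, with source in $K$ and $\phi(T)=0$, cannot be large outside $K$ unless it is detected at $t=0$. Two trains are used for each face of $K$. The one of higher frequency travels parallel to the face and detects the integrals of $\partial_x\phi$ along its rays. The one of lower frequency crosses the face and converts this limited information into control of all the Fourier coefficients of $\partial_x\phi$. A Newton scheme then removes the error on $K$ completely.

Several ingredients are standard. The weighted estimates are those of Kato \cite{K}, in the oblique form used for ZK in \cite{LP2}. Approximation by duality goes back to Lax \cite{Lax} and Malgrange, and was made quantitative in \cite{RS}. Extracting line integrals from oscillating solutions is common in inverse problems \cite{RaS}. Linearizing at a specially chosen solution is the principle of Coron's return method \cite{Cor}, and the iteration is of Nash--Moser type \cite{Mo}. The new points, as far as we know, are the lower bound in Theorem~\ref{thm:lower} and its use to produce non-uniqueness.

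\medskip
Section~2 contains the proof of Theorem~\ref{thm:main}: the lower bound, the approximation theorem that follows from it, and the final iteration. Theorem~\ref{thm:linear} is proved in Section~3. The energy estimates are collected in two appendices.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Notation and oscillating data}

Put $D=\partial_x\Delta$, $P=\partial_t+D$, and
\[
L_uw=Pw+\partial_x(uw),\qquad \Ld_u\phi=P\phi+u\partial_x\phi .
\]
Then $\partial_x\Ld_u=L_u\partial_x$. With $\iint$ denoting integration over $I\times\R^n$,
\begin{equation}\label{green}
\iint\big(w\,\Ld_u\phi+\phi\,L_uw\big)=\Big[\int_{\R^n}\phi\, w\,dz\Big]_{t=0}^{t=T}.
\end{equation}
We write $\norm\cdot$ for the norm of $L^2(I\times\R^n)$, and
\[
\norm\phi_{l,\Omega}=\norm\phi_{L^2(I;H^l(\Omega))},\qquad
\abs\phi_l=\sum_{\abs\alpha\le l}\abs{\partial_z^\alpha\phi},\qquad
\norm p_{(m)}=\sum_{\abs\alpha\le m}\norm{\jz^m\partial^\alpha p}_{L^2}.
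\]
A function has \emph{bandwidth} $\Gamma$ if its Fourier transform vanishes for $\abs k>\Gamma$. We fix a smooth $\vartheta:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. We also fix a real $\beta\in\cS$ of bandwidth $1$ with $\beta(0)=1$.

Let $\omega(k)=k_1\abs k^2$ and $\Theta_k=k\cdot z+\omega(k)t$, so that $Pe^{i\Theta_k}=0$. Let $\ee$ range over the coordinate vectors of $\R^{n-1}$ and their negatives. With each vector $\sigma=\pm(1,-2\ee)$ we associate $\theta=(2,\ee)$. Then
\begin{equation}\label{geom}
\sigma\cdot\theta=0,\qquad\nabla\omega(1,\ee)=2\theta,\qquad\abs{\sigma\cdot\nabla\omega(\sigma)}=15 .
\end{equation}
The vectors $\sigma$ are the normals to the faces of the polytopes
\[
K_r=\{z:\sigma\cdot z<r\text{ for all }\sigma\}=\{(x,y):\abs x+2\abs y_\infty<r\}.
\]
The next two lemmas are proved in the appendices.

\begin{lemma}\label{lem:flow}
There is $\varepsilon_*>0$ such that every $p$ in $\cU=\{p\in\cS:\norm{p-u_*(0)}_{(2n+4)}<\varepsilon_*\}$ has a solution $u_p\in C^\infty(I;\cS)$. Uniformly for $p,p'\in\cU$,
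\begin{gather}
\norm{\jz u_p}_{L^\infty H^{n+1}}\le C,\qquad\norm{u_p}_{L^\infty H^M}\le C_M\norm p_{H^M},\label{F1}\\
\norm{u_{p'}-u_p}_{L^\infty H^l}\le C\norm{p'-p}_{H^l}\qquad(l=0,\ n+2),\label{F2}\\
\norm{u_{p'}-u_p-w}_{L^\infty L^2}\le C\norm{p'-p}_{H^{n+2}}^2,\label{F3}
\end{gather}
where $L_{u_p}w=0$ and $w(0)=p'-p$. If $p$ has bandwidth $\Gamma\ge1$, then
\begin{equation}\label{F4}
\norm{\partial_t^lu_p}_{L^\infty H^{M+n}}\le C_{l,M}\Gamma^{M+3l}\qquad(l,M\ge0).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:kato}
Let $p\in\cU$ and $u=u_p$, and let $\phi\in C^1(I;H^\infty)$ satisfy $\phi(T)=0$.
\begin{enumerate}
\item[(i)] If $\Ld_u\phi=h_1+h_2$, then
\[
\norm\phi_{L^\infty H^1}+\norm{\jx^{-1}\abs\phi_2}\le C\big(\norm{\jx h_1}+\norm{h_2}_{L^1H^1}\big).
\]
\item[(ii)] If $h=\Ld_u\phi$ vanishes outside $I\times K_r$, then for $R\ge1$ and $\ell=x+\ee\cdot y$,
\[
\norm\phi_{2,\{R<\abs\ell<R+1\}}\le C\big(\norm{\phi(0)}_{H^1}+e^{(r-R)/2}\norm h\big).
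\]
\item[(iii)] If $p'\in\cU$, then $\norm{u_{p'}-u_p}_{0,K_r}\le Ce^{r/2}\norm{(1+e^{-x})^{-1/2}(p'-p)}_{L^2}$.
\end{enumerate}
\end{lemma}

For smooth compactly supported $h$, the problem $\Ld_u\phi=h$, $\phi(T)=0$ has a unique solution in $C^\infty(I;H^\infty)$. We call it the \emph{adjoint solution with source} $h$.

\subsubsection*{Scales}
Let $F=61n+360$ and $A=100F$. The construction depends on a large number $\nu_0$ and on integers $2n+4\le m_0\le m_1\le\dots$ with $m_{j+1}\le m_j+1$. They are chosen in Section~\ref{sec:end}. Define
\begin{equation}\label{scales}
s_j=Am_j,\qquad\Lambda_j=\nu_j^{As_j},\qquad\epsilon_j=\Lambda_j^{-s_j},\qquad\nu_{j+1}=\Lambda_j^2,\qquad Q_j=(-\pi\nu_j,\pi\nu_j)^n .
\end{equation}

We use the following convention. In a statement about the index $j$, implicit constants may depend on $n$, $T$, $u_*$, $m_j$ and on the orders of derivatives. The statement is asserted provided $\nu_{j-2}$ (or $\nu_0$, if $j<2$) exceeds a threshold $\nu_*(m_j)$, which may also depend on $n$, $T$, $u_*$. Constants and thresholds do not depend on $j$ or $\nu_0$ in any other way.

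The scales with indices from $j-2$ to $j+1$ are powers of $\nu_{j-2}$, with exponents bounded in terms of $m_j$. So a quantity that is $O(\nu_{j-2}^{-M})$ for every $M$ is smaller than any fixed power of these scales. We call such a quantity \emph{negligible}.

\subsubsection*{Wave trains}
Let $\cK_j$ consist of the frequencies
\[
k_\sigma=\frac{\varrho_\sigma\Lambda_j}{\sqrt2}\,(1,\ee),\qquad
k_{\sigma,\kappa}=\frac{\varrho_{\sigma,\kappa}\Lambda_j}{\sqrt5}\,\sigma-\frac\kappa5\,\theta,\qquad\kappa\in\nu_j^{-1}\Z,\quad\abs\kappa\le3\nu_j^{60},
\]
for all $\sigma$. There are at most $\nu_j^{62}$ of them. We choose all the numbers $\varrho_\sigma,\varrho_{\sigma,\kappa}$ in $[\frac14,\frac12]$, at mutual distance at least $\nu_j^{-63}$. Each frequency has modulus $\varrho\Lambda_j+O(\nu_j^{60})$, with its own $\varrho$. Hence, for distinct $k,k'\in\cK_j$,
\begin{equation}\label{sep}
\Lambda_j/10\le\abs{k_1}\le\abs k\le\Lambda_j-1,\qquad\abs{k\pm k'}\ge\Lambda_j^{1/2}.
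\end{equation}
By \eqref{geom},
\begin{equation}\label{dir}
\nabla\omega(k_\sigma)=\varrho_\sigma^2\Lambda_j^2\,\theta,\qquad
\abs{\sigma\cdot\nabla\omega(k_{\sigma,\kappa})}\gtrsim\Lambda_j^2,\qquad
k_{\sigma,\kappa}\cdot\theta=-\kappa .
\end{equation}
Define
\[
c_j(z)=\epsilon_j\,\beta(z/\Lambda_j^4)\sum_{k\in\cK_j}\cos(k\cdot z),\qquad
W_j=e^{-tD}c_j,\qquad Z_j=\epsilon_j\sum_{k\in\cK_j}\cos\Theta_k .
\]
The function $c_j$ has bandwidth $\Lambda_j$. The next lemma says that adding $c_j$ to any datum essentially adds $Z_j$ to the solution on $I\times Q_j$.

\begin{lemma}\label{lem:seed}
We have $\norm{c_j}_{(m_j)}\le\Lambda_j^{8m_j}\epsilon_j\le\Lambda_j^{-2}$, and $\abs{W_j-Z_j}\le\epsilon_j\Lambda_j^{-1}$ on $I\times Q_j$. If $p$ and $p+c_j$ belong to $\cU$, then
\begin{equation}\label{seed}
\norm{\jx^{-1}(u_{p+c_j}-u_p-W_j)}\le\epsilon_j\Lambda_j^{-9/10}.
\end{equation}
\end{lemma}

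\begin{proof}
We omit the index $j$. The first bound holds because $\norm c_{(m)}\lesssim\epsilon\nu^{62}\Lambda^{5m+2n}$. Next, $W=\epsilon\sum_k\operatorname{Re}(e^{i\Theta_k}b_k)$, where
\[
b_k(t,z)=(2\pi)^{-n}\int\exp\big(i\Lambda^{-4}z\cdot\zeta+it(\omega(k+\Lambda^{-4}\zeta)-\omega(k))\big)\widehat\beta(\zeta)\,d\zeta .
\]
Thus $\abs{b_k}_1\lesssim1$ everywhere and $\abs{b_k-1}\lesssim\Lambda^{-2}$ on $I\times Q$. This gives the second bound.

Let $U=u_p$, $v=u_{p+c}-U$ and $Y=v-W$. Then $Y(0)=0$ and $L_UY=-\partial_x(UW+v^2/2)$. Take $h\in C_c^\infty$ with $\norm{\jx h}\le1$, and let $\phi$ be the adjoint solution for $U$ with source $h$. By \eqref{green},
\[
\iint hY=-\iint\partial_x\phi\,(UW+v^2/2).
\]
We integrate by parts once in $z$ in each term of $W$. By Lemma~\ref{lem:kato}(i) and \eqref{F1},
\[
\Big|\iint\partial_x\phi\,UW\Big|\lesssim\epsilon\nu^{62}\Lambda^{-1}\norm{\jx^{-1}\abs\phi_2}\,\norm{\jx\abs U_1}\lesssim\epsilon\nu^{62}\Lambda^{-1}.
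\]
By \eqref{F2}, the term with $v^2$ is $O(\Lambda^{16m}\epsilon^2)=O(\epsilon\Lambda^{-1})$. Duality gives \eqref{seed}.
\end{proof}

We say that $p\in\cU$ \emph{carries the level} $l$ if there is $p^\flat\in\cU$ of bandwidth $\nu_l$ such that
\begin{equation}\label{carry}
\norm{u_p-u_{p^\flat}-Z_l}_{0,Q_l}\le\epsilon_l\Lambda_l^{-1/2}.
\end{equation}

\subsection{Lower bound}

The main result of this subsection is the following. Its constants are polynomial in the inverse width of the gap between the source and the region where $\phi$ is estimated.

\begin{theorem}\label{thm:lower}
Let $j\ge2$, $\nu=\nu_{j-2}$ and $0<r\le m_j$. Suppose that $p\in\cU$ carries the levels $j-2$ and $j-1$. Let $\phi$ be the adjoint solution for $u=u_p$ with a source $h$ that vanishes outside $I\times K_r$. Then
\begin{equation}\label{lower}
\norm\phi_{2,K_{r+1}\setminus\overline{K_{r+4/\nu}}}\lesssim\nu^{-5}\norm h+\Lambda_j^{1/10}\norm{\phi(0)}_{H^1}.
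\end{equation}
\end{theorem}

We first prove three lemmas about one face. In them $j,\nu,r,u$ are as in the theorem, but $\phi$ is any smooth real function with compact support in $I\times Q_{j-2}$ and $\phi(T)=0$. We fix $\sigma$ and put
\[
d=\sigma\cdot z-r,\qquad\psi=\partial_x\phi,\qquad\cN=\norm\phi_{2,\R^n},\qquad
\eta=\norm{\Ld_u\phi}_{0,\{d>0\}}+\norm{\phi(0)}_{H^1}.
\]

\begin{lemma}\label{lem:probe}
Let $l\in\{j-2,j-1\}$, and let $k\in\cK_l$ be $k_\sigma$ or one of the $k_{\sigma,\kappa}$. Let $a_0$ be a smooth complex function on $I\times\R^n$ that vanishes for $d\le0$ and satisfies $\abs{\partial_{t,z}^\alpha a_0}\lesssim\nu_l^{F\abs\alpha}$ for all $\alpha$. Then
\begin{equation}\label{probe}
\Big|\iint\psi a_0\Big|\lesssim\epsilon_l^{-1}\Big|\iint\psi\,e^{i\Theta_k}\,\nabla\omega(k)\cdot\nabla a_0\Big|+\Lambda_l^{-1/3}\cN+\epsilon_l^{-1}\Lambda_l\,\eta .
\end{equation}
\end{lemma}

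\begin{proof}
Write $\Lambda=\Lambda_l$, $\epsilon=\epsilon_l$, $\Gamma=\nu_l^F$ and $X=\nabla\omega(k)$. By \eqref{scales}, $\Gamma^{n+2}\le\Lambda^{1/6}$. Let $U=u_{p^\flat}$ be as in \eqref{carry}. By \eqref{F4}, $\abs{\partial^\alpha_{t,z}U}\lesssim\Gamma^{\abs\alpha}$. A computation gives
\[
e^{-i\Theta_k}\Ld_U(e^{i\Theta_k}a)=-X\cdot\nabla a+\mathcal Ra,\qquad
\mathcal Ra=Pa+i\big(k_1\Delta+2(k\cdot\nabla)\partial_x\big)a+U(ik_1+\partial_x)a .
\]
Starting from $a_0$, solve successively
\[
X\cdot\nabla a_{\iota+1}=\mathcal Ra_\iota ,
\]
with $a_{\iota+1}=0$ on $\{x=0\}$ if $k=k_\sigma$, and with $a_{\iota+1}=0$ on $\{d=0\}$ otherwise. By \eqref{dir}, in both cases we integrate along a segment of length $O(\jz)$ that depends affinely on $z$. All the $a_\iota$ vanish for $d\le0$. Indeed, in the first case $d$ is constant on the segments, and in the second the segments do not cross $\{d=0\}$.

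Applying $\mathcal R$ costs a factor $\Lambda\Gamma^3$, and integrating gains a factor $\jz\Lambda^{-2}$. By induction,
\[
\abs{\partial_{t,z}^\alpha a_\iota}\lesssim\Gamma^{\abs\alpha}\big(\Gamma^3\jz/\Lambda\big)^\iota .
\]
On $Q_{j-2}$ the right-hand side is $O(\Gamma^{\abs\alpha}\Lambda^{-\iota/2})$. Let $w=e^{i\Theta_k}(a_0+\dots+a_{2s_l+3})$. On $I\times Q_{j-2}$ we obtain $\abs w\lesssim1$ and
\begin{equation}\label{wkb}
\Ld_Uw=-e^{i\Theta_k}X\cdot\nabla a_0+O(\epsilon),\qquad
\partial_xw=ik_1e^{i\Theta_k}\big(a_0+O(\Lambda^{-1/2})\big).
\end{equation}

We have $L_u\psi=\partial_x\Ld_u\phi$, and $w$ vanishes for $d\le0$. So \eqref{green} gives
\begin{equation}\label{test}
\Big|\iint\psi\,\Ld_uw\Big|=\Big|\iint\partial_xw\,\Ld_u\phi-\int\psi(0)w(0)\,dz\Big|\lesssim\Lambda\nu^{n/2}\eta .
\end{equation}
Now $\Ld_uw=\Ld_Uw+(u-U)\partial_xw$. By \eqref{carry} and \eqref{wkb},
\[
\iint\psi\,(u-U)\partial_xw=ik_1\epsilon\Big(\sum_{k'\in\cK_l}\iint\psi a_0e^{i\Theta_k}\cos\Theta_{k'}+O(\Lambda^{-1/3}\cN)\Big).
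\]
Expand the cosines into exponentials. One term equals $\frac12\iint\psi a_0$. By \eqref{sep}, each of the others oscillates in $z$ with frequency at least $\Lambda^{1/2}$. One integration by parts bounds it by $C\Lambda^{-1/2}\Gamma\nu^{n/2}\cN$, so their sum is $O(\Lambda^{-1/3}\cN)$. Insert this and the first identity of \eqref{wkb} in \eqref{test}, and divide by $\abs{k_1}\epsilon$. The result is \eqref{probe}.
\end{proof}

We now use Lemma~\ref{lem:probe} at both levels.

\begin{lemma}\label{lem:L2}
We have $\norm\phi_{0,\{d>1/\nu\}}\lesssim\nu^{-58}\big(\cN+\Lambda_j^{1/10}\eta\big)$.
\end{lemma}

\begin{proof}
Put $\lambda=\Lambda_{j-2}$ and $\mu=\Lambda_{j-1}$. Suppose first that $g$ satisfies the assumptions on $a_0$ for $l=j-1$, and that $\theta\cdot\nabla g=0$. Apply Lemma~\ref{lem:probe} with $k=k_\sigma$. The first term on the right vanishes by \eqref{dir}, so
\begin{equation}\label{xray}
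\Big|\iint\psi g\Big|\lesssim\mu^{-1/3}\cN+\mu^{s_j+1}\eta .
\end{equation}

Next let $\zeta\in\nu^{-1}\Z^n$ with $\abs\zeta\le\nu^{60}$, let $\tau\le\nu^F$ be a nonnegative integer, and put
\[
a_0=\vartheta(\nu d)\cos(\pi\tau t/T)\,e^{i\zeta\cdot z},\qquad\kappa=\zeta\cdot\theta .
\]
Then $\theta\cdot\nabla a_0=i\kappa a_0$. Take $k=k_{\sigma,\kappa}\in\cK_{j-2}$. Since $k\cdot\theta=-\kappa$, the function
\[
g=\lambda^{-3}e^{i\Theta_k}\nabla\omega(k)\cdot\nabla a_0
\]
satisfies $\theta\cdot\nabla g=0$. It vanishes for $d\le0$, and $\abs{\partial^\alpha_{t,z}g}\lesssim\lambda^{3\abs\alpha}\le\nu_{j-1}^{F\abs\alpha}$. So \eqref{xray} applies to it. We insert this in \eqref{probe} with $l=j-2$. Since $\lambda^3\epsilon_{j-2}^{-1}\le\mu^{1/6}$, we get
\begin{equation}\label{coef}
\Big|\iint\psi a_0\Big|\lesssim\lambda^{-1/3}\cN+\mu^{s_j+2}\eta .
\end{equation}

Expand $f=\vartheta(\nu d)\psi$ in the orthogonal basis $\cos(\pi\tau t/T)e^{i\zeta\cdot z}$ of $L^2(I\times Q_{j-2})$, where $\tau\ge0$ and $\zeta\in\nu^{-1}\Z^n$. We estimate the $L^2$ norms of three parts of the expansion.
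\begin{itemize}
\item The part with $\abs\zeta>\nu^{60}$ is $O(\nu^{-59}\cN)$, because $\norm{\nabla f}\lesssim\nu\cN$.
\item There are $O(\nu^{61n})$ values of $\zeta$ with $\abs\zeta\le\nu^{60}$. For these and for $\tau>\nu^F$, integrate by parts in $t$; there is no boundary term. Then use
\[
\partial_t\psi=\partial_x(\Ld_u\phi-D\phi-u\partial_x\phi)
\]
and move at most two space derivatives onto $\vartheta(\nu d)e^{i\zeta\cdot z}$. The normalized coefficient is $O(\tau^{-1}\nu^{120}(\cN+\eta))$. By the choice of $F$, this part is $O(\nu^{-60}(\cN+\eta))$.
\item The remaining $O(\nu^{2F})$ coefficients are bounded by \eqref{coef}.
\end{itemize}
We have $\nu^{F+59}\le\lambda^{1/3}\le\mu$ and $\mu^{s_j+3}\le\Lambda_j^{1/10}$. It follows that $\norm f\lesssim\nu^{-59}(\cN+\Lambda_j^{1/10}\eta)$.

Finally, $\abs{\partial_xd}=1$. So each point of $\{d>1/\nu\}$ is the endpoint of a half-line parallel to the $x$-axis that stays in this set. Poincar\'e's inequality on these half-lines gives $\norm\phi_{0,\{d>1/\nu\}}\lesssim\nu\norm f$.
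\end{proof}

The high frequencies of $\phi$ are controlled by a virial identity, for which the wave trains are not needed.

\begin{lemma}\label{lem:virial}
We have $\norm\phi_{2,\{d>4/\nu\}}^2\lesssim\nu^{16}\big((\norm\phi_{1,\{d>1/\nu\}}+\eta)\cN+\eta^2\big)$.
\end{lemma}

\begin{proof}
Consider the convex $C^6$ function
\[
\Phi(z)=\Big(d-\frac2\nu+\frac{\abs z^2}{10n\nu^3}\Big)_+^7 .
\]
On $Q_{j-2}$ it vanishes where $d\le1/\nu$, and $\abs\Phi_6\lesssim\nu^7$. Where $d\ge3/\nu$, its Hessian is at least $c\nu^{-9}$ times the identity. The second order operator $\mathcal A=[D,\Phi]$ is symmetric, and
\begin{equation}\label{vir}
\frac d{dt}\int\phi\,\mathcal A\phi=\int\phi\,[D,\mathcal A]\phi+2\int(\Ld_u\phi-u\partial_x\phi)\,\mathcal A\phi .
\end{equation}
Let $D_a=[D,z_a]$ for $1\le a\le n$. These are symmetric operators of order two, and $D_1=3\partial_x^2+\Delta_y$. By Leibniz' formula, $[D,\mathcal A]$ is the sum of $\sum_{a,b}(\partial_a\partial_b\Phi)D_aD_b$ and an operator of order three. The coefficients of the latter are combinations of derivatives of $\Phi$. Integrating by parts,
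\[
\int\phi\,[D,\mathcal A]\phi=\int\sum_{a,b}\partial_a\partial_b\Phi\,D_a\phi\,D_b\phi+O\Big(\nu^7\int_{d>1/\nu}\abs\phi_1\abs\phi_2\Big).
\]
Integrate \eqref{vir} over $I$. We have $\phi(T)=0$ and $\abs{\int\phi(0)\mathcal A\phi(0)}\lesssim\nu^7\eta^2$. Hence
\[
\nu^{-9}\norm{D_1\phi}^2_{0,\{d>3/\nu\}}\lesssim\nu^7\big((\norm\phi_{1,\{d>1/\nu\}}+\eta)\cN+\eta^2\big).
\]
Since $D_1$ is elliptic, the $L^2(I;H^2)$ norm of $\vartheta(\nu d-3)\phi$ is at most
\[
C\norm{D_1\phi}_{0,\{d>3/\nu\}}+C\nu^2\norm\phi_{1,\{d>1/\nu\}} .
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\chi_*$ be the product of the functions $\vartheta(\nu+1\pm(x+\ee\cdot y))$, over both signs and all $\ee$. It has compact support in $Q_{j-2}$ and equals $1$ on $K_{r+1}$. We apply the preceding lemmas to $\chi_*\phi$, for each $\sigma$.

In $\{d>0\}$ we have $\Ld_u(\chi_*\phi)=[\Ld_u,\chi_*]\phi$. So parts (i) and (ii) of Lemma~\ref{lem:kato} give
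\[
\cN\lesssim\nu\norm h,\qquad\eta\lesssim\norm{\phi(0)}_{H^1}+e^{-\nu/2}\norm h .
\]
Put $\mathcal M=\cN+\Lambda_j^{1/10}\eta$. By Lemma~\ref{lem:L2} and interpolation on a half-space, $\norm{\chi_*\phi}_{1,\{d>1/\nu\}}\lesssim\nu^{-29}\mathcal M$. Also $\eta\le\nu^{-29}\mathcal M$. Lemma~\ref{lem:virial} now yields
\[
\norm{\chi_*\phi}_{2,\{d>4/\nu\}}\lesssim\nu^{-6}\mathcal M\lesssim\nu^{-5}\norm h+\Lambda_j^{1/10}\norm{\phi(0)}_{H^1}.
\]
As $\sigma$ varies, the half-spaces $\{d>4/\nu\}$ cover the complement of $\overline{K_{r+4/\nu}}$.
\end{proof}

\subsection{Approximation}

We next show that a solution carrying two levels can be adjusted to follow a nearby solution on $K_r$ with much higher precision.

\begin{theorem}\label{thm:approx}
Let $j\ge2$, $\nu=\nu_{j-2}$, $\Lambda=\Lambda_j$ and $1\le r\le m_j$. Let $p,q\in\cU$ have bandwidth $\Lambda$, with $\norm{p-u_*(0)}_{(2n+4)}\le\varepsilon_*/2$. Suppose that every datum in $\cU$ within $L^2$ distance $\Lambda^{-1}$ of $p$ carries the levels $j-2$ and $j-1$, and that
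\[
\norm{u_p-u_q}_{0,K_r}\le\delta_0:=\epsilon_j\Lambda^{-7/8}.
\]
Then there is $p'\in\cU$ of bandwidth $\Lambda^2$ such that
\begin{gather}
\norm{p'-p}_{(m_j)}\le\Lambda^{-2},\qquad\norm{\jx^{-1}(u_{p'}-u_p)}\lesssim\epsilon_j\Lambda^{-3/4},\label{A1}\\
\norm{u_{p'}-u_q}_{0,K_{r-\nu^{-1/2}}}\le\epsilon_{j+1}\Lambda_{j+1}^{-2}.\label{A2}
\end{gather}
\end{theorem}

The second bound in \eqref{A1} is smaller than the amplitude $\epsilon_j$. This will allow us to keep the level $j$ intact while making the correction.

\begin{proof}
Write $m=m_j$. Choose an integer $N$, depending only on $m$, such that $\nu^{-N}\le\epsilon_{j+1}\Lambda_{j+1}^{-2}$. Put $r_i=r-7i/\nu$ and $\delta_i=\nu^{-i}\delta_0$. We construct $p^0=p,p^1,\dots,p^N$ such that $p^i$ has bandwidth $\Lambda^{1+i/N}$ and
\begin{gather}
\norm{u_q-u_{p^i}}_{0,K_{r_i}}\le\delta_i,\label{N1}\\
\norm{p^{i+1}-p^i}_{(m)}\lesssim\Lambda^{8m}\delta_i,\qquad
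\norm{\jx^{-1}(u_{p^{i+1}}-u_{p^i})}\lesssim\Lambda^{1/8}\delta_i .\label{N2}
\end{gather}
Since $\delta_0\le\Lambda^{-Am}$, these bounds show that each $p^i$ lies in $\cU$ and carries the levels $j-2$ and $j-1$. They also show that $p'=p^N$ satisfies \eqref{A1} and \eqref{A2}.

Suppose that $p^i$ has been constructed. From now on write $u=u_{p^i}$, $v=u_q-u$, $\delta=\delta_i$, and $r$ for $r_i$.

\smallskip
\emph{Step 1: localization.} We have $L_uv=-v\partial_xv$. By \eqref{F4}, $\norm v_{H^M(I\times\R^n)}\lesssim\Lambda^{6M}$ for every $M$. Interpolate this with \eqref{N1} on $I\times K_r$. Since $\delta$ is bounded below by a fixed power of $\Lambda^{-1}$, we can take $M$ so large that
\begin{equation}\label{C1}
\norm v_{C^1(I\times K_r)}\lesssim\norm v_{H^{n+2}(I\times K_r)}\lesssim\Lambda^{6n+13}\delta\le\Lambda^{6m}\delta .
\end{equation}
Define
\[
\chi=\prod_\sigma\vartheta\big(\nu(r-\sigma\cdot z)\big),\qquad f=[L_u,\chi]v,\qquad
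\Omega=K_r\setminus\overline{K_{r-1/\nu}} .
\]
The operator $[L_u,\chi]$ has order two, and its coefficients vanish outside $\Omega$. Integrating by parts, we find for every smooth $\varphi$ that
\begin{equation}\label{pair}
\Big|\iint\varphi f\Big|\lesssim\nu^3\delta\,\norm\varphi_{2,\Omega}.
\end{equation}

Fix a real radial function in $C_c^\infty(\{\abs k<1\})$ that equals $1$ for $\abs k\le\frac12$. Let $J$ be the Fourier multiplier obtained by dilating it by the factor $\Lambda^{1+(i+1)/N}$. By \eqref{F4}, each space derivative of $f$ or of $\chi v(0)$ costs only a factor $\Lambda^{1+i/N}$. Therefore
\begin{equation}\label{negl}
\norm{(1-J)f}\quad\text{and}\quad\norm{(1-J)(\chi v(0))}_{L^2}\quad\text{are negligible.}
\end{equation}
Let $\chi_2(z)=\vartheta(2-\abs z/\Lambda^5)$ and $\Xi=\chi_2J$.

\smallskip
\emph{Step 2: the dual estimate.} Let $h\in C_c^\infty((0,T)\times K_{r-7/\nu})$, and let $\phi$ be the adjoint solution with source $h$. We claim that
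\begin{equation}\label{dual}
\Big|\iint\phi f\Big|\le C\nu^{-2}\delta\norm h+\Lambda^{1/8}\delta\norm{\Xi\phi(0)}_{H^1}.
\end{equation}
Define $\chi_1$ like $\chi$, with $r-5/\nu$ in place of $r$. Let $\phi_1$ be the adjoint solution with source $\chi_1Jh$. Then
\[
\Ld_u(\Xi\phi-\phi_1)=(\chi_2-\chi_1)Jh+\chi_2[u,J]\partial_x\phi+[\Ld_u,\chi_2]J\phi .
\]
Recall that $\norm\phi_{L^\infty H^1}\lesssim\norm h$. We estimate the three terms in turn.
\begin{itemize}
\item The supports of $\chi_2-\chi_1$ and $h$ are at distance at least $c/\nu$. So $\norm{\jx(\chi_2-\chi_1)Jh}$ is a negligible multiple of $\norm h$.
\item By \eqref{F1}, $\jx\abs{u(t,z)-u(t,z')}\lesssim\abs{z-z'}\langle z-z'\rangle$. Young's inequality gives $\norm{\jx[u,J]\partial_x\phi}\lesssim\Lambda^{-1}\norm h$.
\item The last term has $L^1H^1$ norm at most $C\Lambda^{-5}\norm{J\phi}_{L^\infty H^3}\lesssim\Lambda^{-1}\norm h$.
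\end{itemize}
By Lemma~\ref{lem:kato}(i),
\[
\norm{\Xi\phi(0)-\phi_1(0)}_{H^1}+\norm{\Xi\phi-\phi_1}_{2,\Omega}\lesssim\Lambda^{-1}\norm h .
\]
Theorem~\ref{thm:lower}, applied to $\phi_1$ with the radius $r-5/\nu$, now gives
\[
\norm{\Xi\phi}_{2,\Omega}\lesssim\nu^{-5}\norm h+\Lambda^{1/10}\norm{\Xi\phi(0)}_{H^1}.
\]
Since $\chi_2f=f$, we have $\iint\phi f=\iint(\Xi\phi)f+\iint\phi\,(1-J)f$. So \eqref{dual} follows from \eqref{pair} and \eqref{negl}.

\smallskip
\emph{Step 3: the correction.} Apply the Hahn--Banach theorem to \eqref{dual}, on the space of pairs $(h,\Xi\phi(0))$. We obtain real $g\in L^2(I\times K_{r-7/\nu})$ and $w_1\in H^{-1}(\R^n)$ such that
\begin{equation}\label{HB}
\iint\phi f=\iint hg+\langle w_1,\Xi\phi(0)\rangle,\qquad
\norm g\lesssim\nu^{-2}\delta,\qquad\norm{w_1}_{H^{-1}}\le\Lambda^{1/8}\delta,
\end{equation}
for all $h$ as in Step 2. Define
\[
w_0=J\big(\chi v(0)+\chi_2w_1\big),\qquad p^{i+1}=p^i+w_0 .
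\]
Then $w_0\in\cS$ has bandwidth $\Lambda^{1+(i+1)/N}\le\Lambda^2$. By \eqref{C1}, and because $\chi_2$ is supported in $\{\abs z\le2\Lambda^5\}$,
\[
\norm{w_0}_{(m)}\lesssim\Lambda^{2m}\Lambda^{6m}\delta+\Lambda^{5m}\Lambda^{2m+2}\norm{w_1}_{H^{-1}}\lesssim\Lambda^{8m}\delta .
\]
This is the first bound in \eqref{N2}.

Let $w$ solve $L_uw=0$ with $w(0)=w_0$. By \eqref{F3},
\begin{equation}\label{quad}
\norm{u_{p^{i+1}}-u-w}\lesssim\Lambda^{16m}\delta^2\le\Lambda^{-1}\delta .
\end{equation}
We have $L_u(\chi v-w)=f-\chi v\partial_xv$. Now let $h$ be any function in $C_c^\infty((0,T)\times\R^n)$, with adjoint solution $\phi$. By \eqref{green}, \eqref{C1}, \eqref{negl} and Lemma~\ref{lem:kato}(i),
\begin{equation}\label{id}
\iint h\,(\chi v-w)=-\iint\phi f+\langle w_1,\Xi\phi(0)\rangle+O\big(\Lambda^{-1}\delta\norm{\jx h}\big).
\end{equation}

If $h$ is supported in $(0,T)\times K_{r-7/\nu}$, the first two terms on the right add up to $-\iint hg$, by \eqref{HB}. Hence $\norm{v-w}_{0,K_{r-7/\nu}}\lesssim\nu^{-2}\delta$. Together with \eqref{quad}, this proves \eqref{N1} for $i+1$.

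For general $h$, those two terms are $O(\Lambda^{1/8}\delta\norm{\jx h})$, by \eqref{pair}, the bound on $w_1$, and Lemma~\ref{lem:kato}(i). Hence $\norm{\jx^{-1}w}\lesssim\Lambda^{1/8}\delta$. Together with \eqref{quad}, this proves the second bound in \eqref{N2}.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}

\subsubsection{The datum $q$}
Choose $m\ge2n+4$ and $\varepsilon<\varepsilon_*/2$ so that the given neighbourhood contains the ball $\{\norm{\,\cdot-u_*(0)}_{(m)}<\varepsilon\}$. Choose a real $q_{-1}\in\cS$ of finite bandwidth with $\norm{q_{-1}-u_*(0)}_{(m)}<\varepsilon/2$.

We may assume that $\nu_*$ is nondecreasing and also covers the finitely many requirements of largeness made below. Take $\nu_0\ge\nu_*(m)$ larger than the bandwidth of $q_{-1}$. Whatever the sequence $(m_j)$ is, we have $\nu_j\ge\nu_0^{2^j}$. So, by increasing $\nu_0$, we can ensure that
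\[
\sum_j\nu_j^{-1/2}<1,\qquad3\sum_j\Lambda_j^{-2}<\varepsilon/2 .
\]
Let $m_0=m_1=m_2=m$, and let $m_j$ tend to infinity so slowly that $\nu_0^{2^{j-2}}\ge\nu_*(m_j)$ for $j\ge2$. Then all the preceding statements hold for every $j$. Put
\[
q_j=q_{j-1}+c_j\quad(j\ge0),\qquad q=\lim_{j\to\infty}q_j .
\]
By Lemma~\ref{lem:seed} the limit exists in $\cS$ and lies in the given neighbourhood.

\subsubsection{The data $p$}
Given $B$, choose $R\ge1$ with $B\subset K_R$, and then $j_0\ge2$ with $m_{j_0}\ge R+1$. Let $r_j=R+1$ for $j<j_0$, and $r_j=r_{j-1}-\nu_{j-2}^{-1/2}$ for $j\ge j_0$. Thus $r_j>R$ for all $j$. Let
\[
\gamma_j(x,y)=\epsilon_j^2\,\beta(x+\Lambda_j,y).
\]
Fix any sequence $\varsigma=(\varsigma_j)_{j\ge j_0}$ of zeros and ones. We construct data $p_j$, with $p_j=q_j$ for $j<j_0$, such that for all $j\ge0$:
\begin{enumerate}
\item[(a)] $p_j$ has bandwidth $\nu_{j+1}$, and $\norm{p_j-p_{j-1}-c_j}_{(m_j)}\le2\Lambda_j^{-2}$;
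\item[(b)] $\norm{u_{p_j}-u_{p_{j-1}}-Z_j}_{0,Q_j}\le\frac12\epsilon_j\Lambda_j^{-1/2}$;
\item[(c)] $\norm{u_{p_j}-u_{q_j}}_{0,K_{r_j}}\le\epsilon_{j+1}\Lambda_{j+1}^{-1}$.
\end{enumerate}
By (a), all these data stay within distance $\varepsilon$ of $u_*(0)$ in the norm $\norm\cdot_{(m)}$. For $j<j_0$, properties (a) and (c) are trivial, and (b) follows from Lemma~\ref{lem:seed}.

Let $j\ge j_0$, and suppose that $p_0,\dots,p_{j-1}$ have been constructed. We check the hypotheses of Theorem~\ref{thm:approx} for the pair $\widetilde p=p_{j-1}+c_j$ and $q_j$, with $r=r_{j-1}$. Both data have bandwidth $\Lambda_j$.

Let $l\in\{j-2,j-1\}$. By (a), a datum within $L^2$ distance $\Lambda_j^{-1}$ of $\widetilde p$ is within $L^2$ distance $C\Lambda_{l+1}^{-1}\le C\epsilon_l^2$ of $p_l$. By (b) and \eqref{F2}, it carries the level $l$, with $p^\flat=p_{l-1}$.

Next apply \eqref{seed} to $p_{j-1}$ and to $q_{j-1}$. The term $W_j$ is the same for both, and it cancels in the difference. With (c) we get
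\[
\norm{u_{\widetilde p}-u_{q_j}}_{0,K_{r_{j-1}}}\le\epsilon_j\Lambda_j^{-1}+C\epsilon_j\Lambda_j^{-9/10}\le\epsilon_j\Lambda_j^{-7/8}.
\]

So Theorem~\ref{thm:approx} provides a datum $p'$. We choose it once and for all for each value of $(\varsigma_{j_0},\dots,\varsigma_{j-1})$, and set
\[
p_j=p'+\varsigma_j\gamma_j .
\]
Property (a) follows from \eqref{A1} and $\norm{\gamma_j}_{(m_j)}\lesssim\epsilon_j^2\Lambda_j^{m_j}$. For (b), write
\[
u_{p_j}-u_{p_{j-1}}-Z_j=(u_{p_j}-u_{p'})+(u_{p'}-u_{\widetilde p})+(u_{\widetilde p}-u_{p_{j-1}}-W_j)+(W_j-Z_j).
\]
By \eqref{F2}, \eqref{A1} and Lemma~\ref{lem:seed}, each term has norm $O(\nu_j^n\epsilon_j\Lambda_j^{-3/4})$ in $L^2(I\times Q_j)$. This gives (b). Finally, $\gamma_j$ is centred at $x=-\Lambda_j$, so $\norm{u_{p_j}-u_{p'}}_{0,K_{r_j}}$ is negligible by Lemma~\ref{lem:kato}(iii). Thus (c) follows from \eqref{A2}.

\subsubsection{Passage to the limit}
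Since $m_j\to\infty$, property (a) shows that $p_j$ converges in $\cS$ to some $p=p(\varsigma)\in\cU$, and that
\[
\norm{p-q}_{(m_{j_0})}\le2\sum_{j\ge j_0}\Lambda_j^{-2}.
\]
So $p\in V$ if $j_0$ is large enough. By (c) and \eqref{F2}, $u_p=u_q$ on $I\times K_R$, and hence on $I\times B$.

It remains to see that different sequences give different data. Suppose that $\varsigma$ and $\varsigma'$ first differ at the index $j$. The two data at stage $j$ then differ by $\pm\gamma_j$. The later terms $c_l$ are common to both. By (a),
\[
\norm{p(\varsigma)-p(\varsigma')}_{L^2}\ge\epsilon_j^2\norm\beta_{L^2}-4\sum_{l>j}\Lambda_l^{-2}>0,
\]
because $\Lambda_{j+1}^{-1}\le\epsilon_j^{2A}$. Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Theorem~\ref{thm:linear}}

We use the following form of Holmgren's theorem \cite[Theorem 8.6.8]{H}. Let $X_1\subset X_2$ be open convex sets, and consider a differential operator with constant coefficients. Suppose that every characteristic hyperplane that meets $X_2$ also meets $X_1$. Then every distribution solution in $X_2$ that vanishes in $X_1$ is zero.

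For (i), suppose that $v$ vanishes on $I_0\times I_1\times G$, where $I_0,I_1$ are open intervals and $G\subset\R^{n-1}$ is an open ball. The characteristic hyperplanes of $P$ are parallel to the $x$-axis. Hence $v=0$ on $I_0\times\R\times G$.

Take the Fourier transform in $x$. For almost every $\xi\ne0$, the function $\widehat v(\cdot,\xi,\cdot)$ solves
\[
\partial_t\widehat v+i\xi(\Delta_y-\xi^2)\widehat v=0
\]
and vanishes on $I_0\times G$. The characteristic hyperplanes of this equation are $\{t=\text{const}\}$. So $v=0$ on $I_0\times\R^n$, and $v\equiv0$ by conservation of the $L^2$ norm.

For (ii), apply Theorem~\ref{thm:main} with $u_*=0$ and choose $p\ne q$. Take $v=u_p-u_q$ and $a=(u_p+u_q)/2$. The smallness of $a$ follows from \eqref{F1}. \qed

\appendix

\section{Proof of Lemma~\ref{lem:kato}}

Let $\ell$ be $x$ or $x+\ee\cdot y$. Let $\rho:\R\to(0,4)$ be smooth, with $\rho'>0$ and $\rho'+\abs{\rho'''}\le C\rho$. Below, $\rho$ and $\rho'$ are evaluated at $\ell(z)$. Integration by parts gives
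\begin{equation}\label{K0}
\begin{split}
2\int\rho\,\phi\,D\phi&=\int\rho'\big(3(\partial_x\phi)^2+\abs{\nabla_y\phi}^2+2\partial_x\phi\,\nabla_y\ell\cdot\nabla_y\phi\big)-\int(D\rho)\phi^2\\
&\ge\frac12\int\rho'\abs{\nabla\phi}^2-C\int\rho\,\phi^2 .
\end{split}
\end{equation}
Suppose that $\Ld_u\phi=h_1+h_2$. We apply \eqref{K0} to $\phi$ and to its first derivatives. By \eqref{F1}, $u$ and $\nabla u$ are bounded, so the terms containing $u$ are $O(\int\rho\abs\phi_1^2)$ after an integration by parts. Another integration by parts bounds the terms containing $h_1$ by
\[
C\int\rho\abs{h_1}\abs\phi_2\le\varepsilon\int\rho'\abs\phi_2^2+C_\varepsilon\int\frac{\rho^2}{\rho'}h_1^2 .
\]
For small $\varepsilon$, Gronwall's inequality yields
\begin{equation}\label{K1}
\sup_{t\in I}\int\rho\abs\phi_1^2+\iint\rho'\abs\phi_2^2\le C\Big(\int\rho\abs{\phi(0)}_1^2+\iint\frac{\rho^2}{\rho'}h_1^2+\norm{h_2}^2_{L^1H^1}\Big).
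\end{equation}
By the change of variables $(t,z)\mapsto(T-t,-z)$, the same estimate holds with $-\ell$ in place of $\ell$ and $\phi(T)$ in place of $\phi(0)$.

Part (i) is this backward estimate for $\ell=x$ and $\rho=2+\arctan$.

For (ii), take $\rho(\xi)=(1+e^{R-\xi})^{-1}$. Then $\rho'\ge c>0$ on $[R,R+1]$, and $\rho^2/\rho'=e^{\xi-R}$. Also $\abs\ell\le r$ on $K_r$. The forward estimate controls the region $\{R<\ell<R+1\}$, and the backward one controls $\{R<-\ell<R+1\}$.

For (iii), the difference $v=u_{p'}-u_p$ solves $L_av=0$ with $a=(u_p+u_{p'})/2$. With $\rho=(1+e^{-x})^{-1}$, inequality \eqref{K0} gives $\frac d{dt}\int\rho v^2\le C\int\rho v^2$. It remains to note that $\rho\ge e^{-r}/2$ on $K_r$. \qed

\section{Persistence properties}

Lemma~\ref{lem:flow} follows from the classical energy method, as in \cite{K}. Since $D$ is skew-adjoint and has constant coefficients, \eqref{ZK} is locally well posed in $H^M$ for $M>n/2+1$, and
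\[
\frac d{dt}\norm u_{H^M}\le C_M\norm{\nabla u}_{L^\infty}\norm u_{H^M}.
\]
The difference $v=u_{p'}-u_p$ solves $Pv+u_{p'}\partial_xv+v\partial_xu_p=0$. Hence
\[
\frac d{dt}\norm v_{H^l}\le C\big(\norm{u_{p'}}_{H^{n+2}}+\norm{u_p}_{H^{n+3}}\big)\norm v_{H^l}\qquad(l=0,\ n+2).
\]
Take $u_p=u_*$ first. A continuity argument shows that, for small $\varepsilon_*$, the solutions with data in $\cU$ exist on $I$ and are uniformly bounded in $H^{n+2}$. The two differential inequalities then give the second bound in \eqref{F1}, and \eqref{F2}.

The remainder $Y=v-w$ solves $L_{u_p}Y=-v\partial_xv$ with $Y(0)=0$. So the $L^2$ energy estimate and \eqref{F2} give \eqref{F3}.

For an integer $k\ge1$, the commutator $[D,\jz^k]$ has order two, with coefficients $O(\jz^{k-1})$. Therefore
\[
\frac d{dt}\norm{\jz^ku}_{H^M}\le C\norm{\jz^{k-1}u}_{H^{M+2}}+C\norm u_{W^{M+1,\infty}}\norm{\jz^ku}_{H^M},
\]
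as one checks first with bounded truncations of the weight. Induction on $k$, together with the equation, gives $u_p\in C^\infty(I;\cS)$. The case $k=1$, $M=n+1$ gives the first bound in \eqref{F1}.

Finally, if $p$ has bandwidth $\Gamma$, then $\norm p_{H^{M+n}}\le C_M\Gamma^M\norm p_{H^n}$. This proves \eqref{F4} for $l=0$. The general case follows by induction on $l$, from the equation and the inequality
\[
\norm{fg}_{H^{M+n}}\le C_M\big(\norm f_{H^{M+n}}\norm g_{H^n}+\norm f_{H^n}\norm g_{H^{M+n}}\big).\eqno\qed
\]

\end{document}
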